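\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3.2cm, top=3cm, bottom=3.5cm, right=3.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\def\WW{\mathcal{W}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\ZZ{\mathcal{Z}}
\def\FF{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\CC{\mathbf{C}}
\def\PP{\mathbf{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\title[Prescribing the hyperbolicity of Engel structures]{Prescribing the hyperbolicity of holomorphic Engel structures on $\CC^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\WW\subset\DD\subset\EE$ be the flag of a holomorphic Engel structure. We show that every combination of complete, Kobayashi and Brody hyperbolicity allowed by these inclusions occurs on $\CC^4$. In the complete case the directed Kobayashi metric can exceed any given Hermitian metric. We also construct a single Fatou-Bieberbach domain on which all Engel structures of $\CC^4$ are complete hyperbolic at once. The same holds for all distributions of positive corank on any Stein manifold with the density property. Finally, we determine which closed families of characteristic lines of the standard structure can be singled out by a Fatou-Bieberbach domain, and obtain pairwise non-isomorphic Engel structures on $\CC^4$ indexed by the open Riemann surfaces.
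\end{abstract}
\maketitle

\section{Introduction}

A holomorphic plane field $\DD$ on a complex $4$-manifold is an \emph{Engel structure} if $\EE=[\DD,\DD]$ has rank $3$ everywhere and $[\EE,\EE]$ is the whole tangent bundle. One calls $\EE$ the associated \emph{even contact structure}. Its \emph{characteristic line field} $\WW$, defined by $[\WW,\EE]\subset\EE$, completes a flag $\WW\subset\DD\subset\EE$. The standard flag on $\CC^4_{(w,x,y,z)}$ is
\[
\EE_{st}=\ker(dy-z\,dx),\qquad \DD_{st}=\EE_{st}\cap\ker(dz-w\,dx),\qquad \WW_{st}=\CC\,\partial_w .
\]

Since all Engel structures are locally standard, only global invariants can tell them apart. For a distribution $\HH$, that is, a holomorphic subbundle of the tangent bundle, an \emph{$\HH$-line} is a non-constant entire curve tangent to $\HH$. The discs tangent to $\HH$ define the directed Kobayashi pseudo-metric $F_\HH$ and pseudo-distance $d_\HH$ (see \cite{demailly} and section \ref{tools}). We call $\HH$ \emph{(complete) hyperbolic} if $d_\HH$ is a (complete) distance. Given a Hermitian metric $g$, we call $\HH$ \emph{$g$-hyperbolic} if $F_\HH(v)\geq|v|_g$ for all $v\in\HH$.

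Forstneri\v{c} \cite{forstneric} found hyperbolic contact structures on $\CC^{2n+1}$ by restricting the standard one to a \emph{Fatou-Bieberbach domain}, a proper subdomain biholomorphic to the whole space. He asked whether such a structure can be complete. Complete examples on $\CC$-bundles over complete hyperbolic manifolds are given in \cite{bmu}. Coelho and Pia \cite[theorem 1.1]{cp} adapted Forstneri\v{c}'s method to obtain three exotic Engel structures on $\CC^4$. The first has no $\EE$-lines, the second has $\EE$-lines but no $\DD$-lines, and the third has $\DD$-lines but no $\WW$-lines. The estimates in \cite{cp,forstneric} depend on the explicit standard forms and do not address completeness.

Our first aim is to find all the ways in which hyperbolicity can be distributed over the flag. Each of $\DD$ and $\EE$ has exactly one of the following \emph{types}:
\begin{itemize}
\item[] type $1$: complete hyperbolic;
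\item[] type $2$: hyperbolic but not complete;
\item[] type $3$: without lines (Brody hyperbolic) but not hyperbolic;
\item[] type $4$: with lines.
\end{itemize}
The type of $\DD$ is at most that of $\EE$ (remark \ref{basic}). If there is a $\WW$-line, as in the standard structure, then both types are $4$. There are no other restrictions.

\begin{Thm}\label{main}
Let $g$ be any complete Hermitian metric on $\CC^4$ and let $1\leq a\leq b\leq4$ be integers. There is an Engel structure on $\CC^4$ whose flag has the following properties:
\begin{enumerate}
\item $\WW$ is $g$-hyperbolic, $\DD$ has type $a$ and $\EE$ has type $b$;
\item if $\HH\in\{\DD,\EE\}$ has type $1$, then it is $g$-hyperbolic;
\item if $\HH\in\{\DD,\EE\}$ has type $3$ or $4$, then $d_\HH$ vanishes identically, and in type $4$ the $\HH$-lines fill a dense set.
\end{enumerate}
These ten structures are pairwise non-isomorphic, and none is standard.
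\end{Thm}

The cases $(a,b)=(1,1)$, $(1,4)$ and $(4,4)$ sharpen the three examples of Coelho and Pia. The method does not depend on the standard model. In fact the domain can be chosen before the distribution is known.

Call a distribution \emph{proper} if it is not the whole tangent bundle. A set is \emph{complete pluripolar} if it equals $\{u=-\infty\}$ for a global plurisubharmonic function $u\not\equiv-\infty$. Proper closed subvarieties of a Stein manifold are examples. The density property, recalled in section \ref{tools}, holds for $\CC^n$ with $n\geq2$.

\begin{Thm}\label{universal}
Let $X$ be a connected Stein manifold of dimension at least $2$ with the density property.
\begin{enumerate}
\item For every Hermitian metric $g$ on $X$ there is an injective holomorphic map $\Phi:X\to X$ such that, for every proper distribution $\HH$ on $X$, the pull-back $\Phi^*\HH$ is $\delta g$-hyperbolic for some constant $\delta=\delta(\HH)>0$.
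\item For every closed complete pluripolar set $A\subset X$ there is an injective holomorphic map $\Phi:X\to X$ with $A\subset\Phi(X)$ such that, for every proper distribution $\HH$ on $X$, all $\HH$-lines in $\Phi(X)$ lie in $A$.
\end{enumerate}
In both cases $\Phi$ can be taken arbitrarily close to the identity on a given compact set.
\end{Thm}

Thus one Fatou-Bieberbach domain makes every Engel structure of $\CC^4$ complete hyperbolic, together with its whole flag. Moreover every Engel structure on $\CC^4$ is a locally uniform limit of structures with $a=b=1$. An affirmative answer to Forstneri\v{c}'s question is the special case of (1) in which $\HH$ is the standard contact structure.

Coelho and Pia also constructed infinite families \cite[theorems 1.2 and 1.3]{cp}, using Fatou-Bieberbach domains in which the characteristic lines fill $\CC\times S\times\CC^2$ for a finite set $S$. We identify all closed sets which arise in this way. This shows that the hypothesis on $A$ in theorem \ref{universal} is the right one for unions of characteristic leaves.

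\begin{Thm}\label{loci}
Let $Z\subsetneq\CC^3_{(x,y,z)}$ be closed. There is a Fatou-Bieberbach domain $\Omega\subset\CC^4$ whose $\WW_{st}$-lines fill exactly $\CC\times Z$ if and only if $Z$ is complete pluripolar. In that case $\Omega$ can be chosen so that all its $\EE_{st}$-lines lie in $\CC\times Z$.
\end{Thm}

\begin{Thm}\label{moduli}
For every connected open Riemann surface $\Sigma$ there is an Engel structure $\DD_\Sigma$ on $\CC^4$ whose $\EE$-lines are all tangent to $\WW$ and fill a closed surface biholomorphic to $\CC\times\Sigma$. If $\DD_\Sigma$ and $\DD_{\Sigma'}$ are isomorphic, then $\Sigma$ and $\Sigma'$ are biholomorphic.
\end{Thm}

The idea of the proofs is to force every large disc in the domain to pass near a fixed point in nearly every direction, which a horizontal disc cannot do. We use small pieces of hypersurfaces that large discs must cross, as Buzzard and Forn\ae ss \cite{buzzard} did to produce hyperbolic complements. Here we collapse these pieces so as to control the tangent direction of every disc crossing them. Absorbing subvarieties one compact piece at a time is also a known device \cite{buzzard,wold}. In related work, Alarc\'on and Forstneri\v{c} \cite{af} twist foliations by automorphisms to make their leaves complete for a Riemannian metric. All our structures come from a limit process, and we make no claim about examples with polynomial coefficients.

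\section{Hyperbolicity and restricted families of discs}\label{tools}

A \emph{disc} is a holomorphic map defined on the unit disc $D\subset\CC$. It is \emph{$\HH$-horizontal} if it is tangent to $\HH$. For $v\in\HH$ one sets
\[
F_\HH(v)=\inf\{1/\lambda:\ \lambda>0,\ f'(0)=\lambda v\text{ for some $\HH$-horizontal disc }f\}.
\]
Then $d_\HH$ is the infimum of the $F_\HH$-lengths of piecewise smooth horizontal paths joining two points.

\begin{Rem}\label{basic}
Horizontal discs do not increase distances from the Poincar\'e distance to $d_\HH$, so $d_\HH$ vanishes along every $\HH$-line. A distribution is $g$-hyperbolic exactly when $|f'(0)|_g\leq1$ for all horizontal discs. By shrinking $D$, it suffices to test discs with relatively compact image.

Integrating local sections of $\HH$ shows that $F_\HH$ is locally bounded above. If $\HH$ is bracket generating and the manifold is connected, then $d_\HH$ is therefore finite and continuous by the Chow-Rashevskii theorem. If $d_\HH$ is moreover a distance, it induces the manifold topology, because a path leaving a coordinate ball must cross its compact boundary. It follows that $g$-hyperbolicity for a complete $g$ implies type $1$. Since $d_\DD\geq d_\EE$, it also follows that the type of $\DD$ is at most that of $\EE$.
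\end{Rem}

In the rest of this section $X$ is as in theorem \ref{universal}, of dimension $n$. The \emph{density property} means that the complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields. We fix a Hermitian metric $g$ and a point $p\in X$. We regard $X$ as a closed submanifold of some $\CC^m$, and write $\|\cdot\|_K$ for the supremum norm on $K$ and $\dist$ for the Euclidean distance. The space $\OO(D,X)$ of discs carries the metrisable topology of locally uniform convergence. By Montel's theorem, the discs lying in a given compact set form a compact subset.

We need two results from Anders\'en-Lempert theory. For the first, see \cite{al,fr,varolin1} and \cite[section 4.8]{book}. The second is Varolin's jet interpolation theorem \cite{varolin2}, applied to one point at a time.

\begin{Thm}\label{AL}
Let $K\subset X$ be compact.
\begin{enumerate}
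\item If the flow of a holomorphic vector field on $X$ exists on $K$ for all times in $[0,1]$, then its time-one map is a uniform limit on $K$ of automorphisms of $X$.
\item Let $K$ be $\OO(X)$-convex, let $(e_j)$ and $(e_j')$ be two $r$-tuples of distinct points of $X\setminus K$, and let $\Lambda_j:T_{e_j}X\to T_{e'_j}X$ be linear isomorphisms. Then there are $\alpha\in\Aut(X)$, arbitrarily close to the identity on $K$, with $\alpha(e_j)=e_j'$ and $d\alpha_{e_j}=\Lambda_j$ for all $j$.
\end{enumerate}
\end{Thm}

We also use a standard consequence of the Cauchy estimates and the inverse function theorem.
\begin{itemize}
\item[$(*)$] Let $\Phi$ be an injective holomorphic map from an open subset of $X$ to $X$, and let $K\subset\operatorname{int}K'$ be compact sets in its domain. Every holomorphic map $\Psi$ close enough to $\Phi$ on $K'$ is injective on $K$ and satisfies $\Phi(K)\subset\Psi(K')$.
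\end{itemize}

The \emph{tangent lines} of a disc $f$ are the points $[f'(\zeta)]\in\PP(TX)$ with $f'(\zeta)\neq0$. Having a tangent line in a given open subset of $\PP(TX)$ is an open condition on $f$.

\begin{Def}
A closed set $\ZZ\subset\OO(D,X)$ is a \emph{restricted family} if there is an open set $U\subset\PP(TX)$ which meets $\PP(T_pX)$ and contains no tangent line of any disc in $\ZZ$. A \emph{constraint} is a pair $(\ZZ,c)$ with $\ZZ$ a restricted family and $c>0$.

Let $\cC$ be a non-empty finite set of constraints. A holomorphic map $\Phi:X\to X$ is \emph{$\cC$-admissible} on a compact set $K$ if $p\notin\Phi(K)$ and if, for every $(\ZZ,c)\in\cC$ and every disc $f$ in $K$,
\[
\Phi\circ f\in\ZZ\quad\Longrightarrow\quad|f'(0)|_g<c .
\]
\end{Def}

For example, the horizontal discs of a proper distribution form a restricted family.

\begin{Lem}\label{open}
If $\Phi$ is $\cC$-admissible on $K$, then it is $\cC$-admissible on some compact neighbourhood of $K$. Moreover, every holomorphic map $X\to X$ close enough to $\Phi$ on $K$ is $\cC$-admissible on $K$.
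\end{Lem}

\begin{proof}
The condition $p\notin\Phi(K)$ is stable in both senses. Suppose that one of the assertions fails. Then there are a constraint $(\ZZ,c)$, maps $\Phi_N$ and discs $f_N$ with $\Phi_N\circ f_N\in\ZZ$ and $|f_N'(0)|_g\geq c$. In the first case $\Phi_N=\Phi$ and $f_N$ lies within $1/N$ of $K$. In the second, $f_N$ lies in $K$ and $\|\Phi_N-\Phi\|_K\to0$. A subsequence of $f_N$ converges to a disc $f$ in $K$ with $|f'(0)|_g\geq c$. As $\ZZ$ is closed, $\Phi\circ f\in\ZZ$, which is a contradiction.
\end{proof}

\begin{Lem}\label{union}
Let $K\subset M$ be compact $\OO(X)$-convex sets and let $A$ be a closed complete pluripolar set. Then $C=K\cup(A\cap M)$ is $\OO(X)$-convex, and every disc in $C$ lies in $K$ or in $A$.
\end{Lem}

\begin{proof}
Write $A=\{u=-\infty\}$. The hull of $C$ lies in $M$. Given $q\in M\setminus C$, choose $h\in\OO(X)$ with $h(q)=1$ and $|h|<1$ on $K$. For large $N$, the value of $u+N\log|h|$ at $q$ exceeds its supremum on $C$. Plurisubharmonic and holomorphic hulls agree on Stein manifolds \cite[section 2.5]{book}, so $q$ is not in the hull of $C$.

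If a disc $f$ in $C$ does not lie in $A$, then the subharmonic function $u\circ f$ is finite on a dense set. This set is mapped into $K$, and hence so is $D$.
\end{proof}

The next lemma contains the geometric part of the construction.

\begin{Lem}\label{cross}
Let $L$ be compact and $\OO(X)$-convex, let $h\in\OO(X)$ be non-constant, and suppose that $K=L\cap\{|h|\leq1\}$ differs from $L$. Let $\FF$ be a compact set of discs in $L$ such that, for each $f\in\FF$, the function $h\circ f$ is non-constant and $\sup|h\circ f|>1$. Let $U_1,\dots,U_r\subset\PP(TX)$ be open sets meeting $\PP(T_pX)$.

Then every $\Phi\in\Aut(X)$ with $p\notin\Phi(K)$ is a uniform limit on $K$ of automorphisms $\Psi$ such that $p\notin\Psi(L)$ and $\Psi\circ f$ has a tangent line in $U_i$ for all $f\in\FF$ and all $i$.
\end{Lem}

\begin{proof}
\emph{Boxes.} Let $e$ be a point with $dh_e\neq0$. Choose global holomorphic functions $z=(z_2,\dots,z_n)$ vanishing at $e$ such that $(h,z)$ are coordinates near $e$. Choose global holomorphic vector fields $\xi,\xi_2,\dots,\xi_n$ whose values at $e$ are $\partial_h,\partial_{z_2},\dots,\partial_{z_n}$, and put
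\[
v=-\sum_{j=2}^n z_j\big(dh(\xi)\,\xi_j-dh(\xi_j)\,\xi\big).
\]
Then $dh(v)=0$ on $X$. On a small coordinate neighbourhood $B=\{|h-h(e)|<\rho,\ |z|<\rho\}$, the real flow of $v$ satisfies $\frac{d}{dt}|z|^2\leq-|z|^2$. So it exists on $B$ for all positive times, and converges uniformly to the projection $\pi(h,z)=(h,0)$. We call $B$ a \emph{box} and $\pi(B)$ its \emph{axis}.

For $f\in\FF$ pick $\zeta$ with $|h(f(\zeta))|>1$ and $(h\circ f)'(\zeta)\neq0$, and take a box $B$ around $f(\zeta)$. By Rouch\'e's theorem there is a closed round disc $\Delta\subset\CC\setminus\overline D$ such that $\Delta\subset h(B\cap\tilde f(D))$ for all $\tilde f\in\FF$ near $f$. By compactness, finitely many pairs $(B,\Delta)$ serve all of $\FF$. List each of them $r$ times, once with each label $1,\dots,r$. Then replace the discs $\Delta$ by smaller ones, not necessarily concentric, which are pairwise disjoint.

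We obtain boxes $B_\mu$ with fields $v_\mu$ and projections $\pi_\mu$, labels $i(\mu)$, and disjoint closed discs $\Delta_\mu\subset h(L)\setminus\overline D$. For all $f\in\FF$ and all $i$ there is an index $\mu$ with
\begin{equation}\label{cover}
i(\mu)=i\quad\text{and}\quad\Delta_\mu\subset h(B_\mu\cap f(D)).
\end{equation}
Let $e_\mu$ be the point of the axis of $B_\mu$ over the centre of $\Delta_\mu$. Since $h$ is open, we can also choose a point $o\in X$ with $|h(o)|>\max_L|h|>1$.

\emph{Collapsing the boxes.} We claim that there are $\beta_N\in\Aut(X)$ converging to the identity uniformly on $K$ and near $o$, and to $\pi_\mu$ locally uniformly on $B_\mu\cap h^{-1}(\operatorname{int}\Delta_\mu)$ for every $\mu$.

Fix $T>0$. By Runge's theorem there are polynomials $\tau_\mu$ arbitrarily close to $T$ on $\Delta_\mu$ and arbitrarily close to $0$ on $\overline D$, on the other discs $\Delta_\nu$, and on a fixed small disc around $h(o)$. The field
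\[
V=\sum_\mu\tau_\mu(h)\,v_\mu
\]
is tangent to the fibres of $h$. On each fibre it is a constant linear combination of the $v_\mu$. By continuous dependence on parameters, its time-one map is close to the identity on $K$ and near $o$. For the same reason it is close to the time-$T$ map of $v_\mu$ on a given compact subset of $B_\mu\cap h^{-1}(\Delta_\mu)$. Applying theorem \ref{AL}(1) and letting $T\to\infty$ proves the claim.

\emph{Moving the axes.} The points $e_\mu$ and $o$ are distinct and lie outside $K$. Each $U_i$ projects onto a neighbourhood of $p$, and $p\notin\Phi(K)$. So theorem \ref{AL}(2) gives $\alpha\in\Aut(X)$, as close to the identity on $K$ as we wish, such that $\Phi(\alpha(o))=p$ and $\Phi\circ\alpha$ takes the tangent line of the axis at $e_\mu$ into $U_{i(\mu)}$.

We show that $\Psi_N=\Phi\circ\alpha\circ\beta_N$ has the required properties for large $N$. By $(*)$, the point $\Psi_N^{-1}(p)=\beta_N^{-1}(o)$ is close to $o$, hence outside $L$. Suppose that for some $i$ and infinitely many $N$ there is $f_N\in\FF$ such that $\Psi_N\circ f_N$ has no tangent line in $U_i$. We may assume that $f_N\to f\in\FF$. By \eqref{cover} there are $\mu$ and $\zeta$ with $i(\mu)=i$, $f(\zeta)\in B_\mu$ and $\pi_\mu(f(\zeta))=e_\mu$. Near $\zeta$ we have
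\[
\Psi_N\circ f_N\longrightarrow\Phi\circ\alpha\circ\pi_\mu\circ f .
\]
Since $\pi_\mu\circ f$ is a non-constant map into the axis, the limit has a tangent line in $U_i$ at some point near $\zeta$. The same is then true of $\Psi_N\circ f_N$ for large $N$, a contradiction.
\end{proof}

Lemma \ref{cross} says nothing about discs inside the fibres of $h$. We avoid this difficulty by applying it only when $L\setminus K$ is very small.

\begin{Lem}\label{extend}
Let $K\subset L$ be compact $\OO(X)$-convex sets, let $\Phi\in\Aut(X)$ be $\cC$-admissible on $K$, and let $\varepsilon>0$. Then some $\Psi\in\Aut(X)$ with $\|\Psi-\Phi\|_K<\varepsilon$ is $\cC$-admissible on $L$.
\end{Lem}

\begin{proof}
Fix $K$, $\Phi$ and $\varepsilon$. Call a compact $\OO(X)$-convex set $L\supset K$ \emph{bad} if the conclusion fails for it. The intersection of a chain of bad sets is bad. Indeed, by lemma \ref{open} a map admissible on the intersection is admissible on a neighbourhood of it, and hence on a member of the chain. So if bad sets exist, Zorn's lemma gives a minimal bad set $L$. Clearly $L\neq K$.

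Choose $h_0\in\OO(X)$ whose modulus at some point of $L$ exceeds all its moduli on $K$. For large $\lambda$, the norm of the embedding $\iota=(\lambda h_0,\mathrm{id}):X\to\CC^{m+1}$ attains its maximum over $L$ at a point $q\notin K$. By strict convexity of the ball, $\operatorname{Re}\langle\iota,\iota(q)\rangle<|\iota(q)|^2$ on $L\setminus\{q\}$.

Let $c_*$ be the smallest constant occurring in $\cC$. By the Cauchy estimates, $q$ has an open neighbourhood $G$, disjoint from $K$, all of whose discs satisfy $|f'(0)|_g<c_*$. For small $\eta>0$ the function
\[
h=\exp\big(\langle\iota,\iota(q)\rangle-|\iota(q)|^2+\eta\big)
\]
satisfies $|h(q)|>1$ and $|h|<1$ on $L\setminus G$. These are open conditions, so after a small perturbation we may assume that $h$ is non-constant. By the choice of $G$,
\begin{equation}\label{cap}
\text{every disc $f$ in $L$ with $|f'(0)|_g\geq c_*$ meets }\{|h|<1\}.
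\end{equation}

The set $L'=L\cap\{|h|\leq1\}$ is $\OO(X)$-convex, contains $K$ and misses $q$. By minimality, some $\Phi'\in\Aut(X)$ with $\|\Phi'-\Phi\|_K<\varepsilon$ is $\cC$-admissible on $L'$. Let $\FF_N$ be the compact set of discs $f$ in $L$ with
\[
|f'(0)|_g\geq c_*\quad\text{and}\quad\max_{|\zeta|\leq1-1/N}|h(f(\zeta))|\geq1+1/N .
\]
By \eqref{cap}, $h$ is non-constant on each of them. Apply lemma \ref{cross} to $\Phi'$, $\FF_N$ and the open sets avoided by the families in $\cC$. We get $\Psi_N\in\Aut(X)$ with $\|\Psi_N-\Phi'\|_{L'}<1/N$ and $p\notin\Psi_N(L)$, such that $\Psi_N\circ f\notin\ZZ$ for all $f\in\FF_N$ and all $(\ZZ,c)\in\cC$.

Since $L$ is bad, $\Psi_N$ is not admissible on $L$ for large $N$. Along a subsequence we therefore find one constraint $(\ZZ,c)$ and discs $f_N\to f$ in $L$ with $\Psi_N\circ f_N\in\ZZ$ and $|f_N'(0)|_g\geq c$. Then $f_N\notin\FF_N$, which gives $|h\circ f|\leq1$. By \eqref{cap} and the maximum principle, $|h\circ f|<1$ on $D$. So each compact subset of $D$ is eventually mapped into $L'$ by $f_N$, and $\Psi_N\circ f_N\to\Phi'\circ f$. Thus $f$ is a disc in $L'$ with $\Phi'\circ f\in\ZZ$ and $|f'(0)|_g\geq c$. This contradicts the admissibility of $\Phi'$.
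\end{proof}

All our domains come from the following statement.

\begin{Prop}\label{master}
For $k\geq1$ let $A_k\subset X\setminus\{p\}$ be a closed complete pluripolar subset of $X$, possibly empty, and let $M_k\subset A_k$ be compact. For $k\geq0$ let $\ZZ_k$ be a restricted family containing no non-constant disc which lies in some $A_j$ with $j>k$. Let $K_0\subset X\setminus\{p\}$ be a compact $\OO(X)$-convex set, possibly empty. Let $\varepsilon_0,c_0>0$, and suppose that $|f'(0)|_g<c_0$ for all discs $f$ in $K_0$.

Then there are constants $c_1,c_2,\ldots>0$ and an injective holomorphic map $\Phi:X\to X$ such that $\|\Phi-\mathrm{id}\|_{K_0}\leq\varepsilon_0$, the image $\Phi(X)$ contains every $M_k$, and
\begin{equation}\label{bound}
\Phi\circ f\in\ZZ_k\quad\Longrightarrow\quad|f'(0)|_g<c_k
\end{equation}
for all $k\geq0$ and all discs $f$ with relatively compact image.
\end{Prop}

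\begin{proof}
Write $\cC_k=\{(\ZZ_j,c_j):0\leq j\leq k\}$. Starting from $\Phi_0=\mathrm{id}$, we construct constants $c_k,\varepsilon_k$, compact $\OO(X)$-convex sets $K_k$, and automorphisms $\Phi_k$ which are $\cC_k$-admissible on $K_k$.

Suppose that step $k-1$ is complete. Choose a compact $\OO(X)$-convex set $M\supset\Phi_{k-1}(K_{k-1})\cup M_k$ and put
\[
C=\Phi_{k-1}(K_{k-1})\cup(A_k\cap M).
\]
This set misses $p$. By lemma \ref{union} it is $\OO(X)$-convex, and each of its discs lies in $\Phi_{k-1}(K_{k-1})$ or in $A_k$. No non-constant disc in $A_k$ belongs to $\ZZ_0\cup\dots\cup\ZZ_{k-1}$. Hence $\Phi_{k-1}$ is $\cC_{k-1}$-admissible on $\Phi_{k-1}^{-1}(C)$. By lemma \ref{open} it is also admissible on a compact $\OO(X)$-convex neighbourhood $K'$ of this set.

Choose $K_k$ so that its interior contains $K'$ and all points of $X$ of norm at most $k$. Lemma \ref{extend} and $(*)$ give an automorphism $\Phi_k$ which is $\cC_{k-1}$-admissible on $K_k$ and satisfies
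\[
\|\Phi_k-\Phi_{k-1}\|_{K'}\leq\varepsilon_{k-1}/2,\qquad M_k\subset C\subset\Phi_k(K').
\]
Choose $c_k$ larger than $|f'(0)|_g$ for all discs $f$ in $K_k$. Then $\Phi_k$ is $\cC_k$-admissible on $K_k$. By lemma \ref{open} and $(*)$ there is $0<\varepsilon_k\leq\varepsilon_{k-1}/2$ with the following property: every holomorphic $\Psi:X\to X$ with $\|\Psi-\Phi_k\|_{K_k}\leq\varepsilon_k$ is $\cC_k$-admissible on $K_k$, is injective on $K'\supset K_{k-1}$, and has $M_k$ in its image. This completes step $k$.

The maps $\Phi_k$ converge locally uniformly to a holomorphic map $\Phi:X\to X$, and $\|\Phi-\Phi_k\|_{K_k}\leq\sum_{j\geq k}\varepsilon_j/2\leq\varepsilon_k$. Every compact set lies in all but finitely many $K_k$, so $\Phi$ has the stated properties.
\end{proof}

\section{Proof of theorems \ref{main} and \ref{universal}}

\subsection{Proof of theorem \ref{main}}
We apply proposition \ref{master} to $X=\CC^4$, with explicit horizontal curves as the sets $A_k$.

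\emph{The curves.} For a polynomial $P$ and $s\in\{0,1\}$ consider the algebraic curve
\[
\ell_s(P)=\big\{(P''(x)+s,\ x,\ P(x),\ P'(x)):x\in\CC\big\}\cong\CC .
\]
On it $dy-z\,dx=0$ and $dz-w\,dx=-s\,dx$. So $\ell_0(P)$ is tangent to $\DD_{st}$, while $\ell_1(P)$ is tangent to $\EE_{st}$ and nowhere tangent to $\DD_{st}$. Neither is anywhere tangent to $\WW_{st}$.

We use two sequences of polynomials, indexed by $j\geq1$, and mark two points on each resulting curve. The first is
\[
P_j(x)=(x-j)^3(x-j-1)^3 .
\]
On $\ell_s(P_j)$ we mark $(s,j,0,0)$ and $(s,j+1,0,0)$. A compact set meets only finitely many of these curves, since $|P_j|\to\infty$ locally uniformly.

For the second, take a dense sequence $q_j=(w_j,x_j,y_j,z_j)$ in $\CC^4$ with $x_j\neq0$. By Hermite interpolation choose $Q_j$ so that $\ell_0(Q_j)$ passes through $0$ and $q_j$. Adding large multiples of $x^3(x-x_j)^3$, we arrange that the $Q_j$ are distinct and that
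\begin{equation}\label{steep}
|Q_j(x)|\geq j\quad\text{whenever}\quad 1/j\leq|x|\leq j\ \text{ and }\ |x-x_j|\geq1/j .
\end{equation}
On $\ell_s(Q_j)$ we mark $(s,0,0,0)$ and $q_j+(s,0,0,0)$.

Define collections of curves by
\[
\mathcal L_s^1=\emptyset,\qquad\mathcal L_s^2=\{\ell_s(P_j):j\geq1\},\qquad\mathcal L_s^3=\mathcal L_s^4=\{\ell_s(Q_j):j\geq1\}.
\]
Arrange the curves of $\mathcal L_0^a$ and $\mathcal L_1^b$ in a sequence $A_k$, with compact subsets $M_k$, as follows.
\begin{itemize}
\item If the upper index is $2$ or $3$, the $j$-th curve of the collection is listed once. Its compact subset is a closed round disc in the coordinate $x$, so large that the marked points have Poincar\'e distance at most $2^{-j}$ in its interior.
\item If the upper index is $4$, each curve is listed infinitely often, with compact subsets exhausting it.
\end{itemize}
If $a=b=1$, take all $A_k$ empty. Choose $p$ outside all the curves.

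\emph{The families.} To $\HH=\WW_{st},\DD_{st},\EE_{st}$ assign the number $t=1,a,b$, respectively. Let $J=J(\HH)$ be the set of indices $k$ for which $A_k$ is a curve tangent to $\HH$. For $k\notin J$ the set $A_k$ contains no non-constant $\HH$-horizontal disc. Since $a\leq b$, the curves indexed by $J$ come from collections with upper index at most $t$. We define closed sets $\ZZ_k^\HH$ of $\HH$-horizontal discs according to the value of $t$.

If $t=1$, then $J$ is empty, and $\ZZ_k^\HH$ consists of all $\HH$-horizontal discs. If $t=4$, we put $\ZZ_k^\HH=\emptyset$.

If $t=2$, then $\ZZ_k^\HH$ consists of the $\HH$-horizontal discs $\varphi$ such that $\dist(\varphi(0),A_i)\geq1$ for all $i\in J$ with $i>k$.

If $t=3$, the curves $A_i$ with $i\in J$ are distinct. Let $S_i$ be the set of non-constant discs in $A_i$, and let $S_i'$ be the union of the $S_l$ with $l\in J\setminus\{i\}$. We claim that no $\varphi\in S_i$ is a limit of discs $\varphi_\nu\in S_i'$. Suppose otherwise. Distinct curves meet in finite sets, so each curve contains only finitely many $\varphi_\nu$. The curves $\ell_s(P_j)$ form a locally finite family. We may thus assume that $\varphi_\nu$ lies in $\ell_s(Q_{j_\nu})$ with $j_\nu\to\infty$, and that $x_{j_\nu}\to x_\infty\in\CC\cup\{\infty\}$. By \eqref{steep}, $x\circ\varphi$ takes values in $\{0,x_\infty\}$ and so is constant. As $A_i$ is a graph over the $x$-axis, $\varphi$ is constant. This contradiction proves the claim.

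Let $\sigma$ be a distance inducing the topology of $\OO(D,\CC^4)$. The open sets
\[
\NN_i=\{\varphi:\sigma(\varphi,S_i)<\sigma(\varphi,S_i')\},\qquad i\in J,
\]
are pairwise disjoint, and $S_i\subset\NN_i$ by the claim. For $t=3$ we let $\ZZ_k^\HH$ consist of the $\HH$-horizontal discs which lie in no $\NN_i$ with $i>k$.

Let $\ZZ_k$ be the union of the three sets $\ZZ_k^\HH$. It is closed and consists of $\EE_{st}$-horizontal discs, so it is a restricted family. It contains no non-constant disc lying in an $A_i$ with $i>k$. Proposition \ref{master}, with $K_0=\emptyset$ and $c_0=1$, gives a biholomorphism $\Phi$ from $\CC^4$ onto a domain $\Omega$ containing all $M_k$. The required Engel structure is $\Phi^*\DD_{st}$.

\emph{The types.} If $t=1$, then \eqref{bound} for $k=0$ and remark \ref{basic} show that $\Phi^*\HH$ is $g$-hyperbolic. For $\HH=\DD_{st}$ or $\EE_{st}$ it therefore has type $1$.

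Let $t=2$ and let $K\subset\CC^4$ be compact. For large $k$, the set $\Phi(K)$ is at distance at least $1$ from all $A_i$ with $i\in J$, $i>k$. By \eqref{bound} we get $F_{\Phi^*\HH}\geq|\cdot|_g/c_k$ over $K$, so $\Phi^*\HH$ is hyperbolic. Put $s=0$ if $\HH=\DD_{st}$ and $s=1$ if $\HH=\EE_{st}$. By the choice of the $M_k$, the points $(s,j,0,0)$ form a Cauchy sequence for the directed distance of $(\Omega,\HH)$. This sequence does not converge, so the type is $2$.

Let $t=3$ or $4$, with $s$ as before. In $(\Omega,\HH)$ the points $(s,0,0,0)$ and $q_j+(s,0,0,0)$ are at pseudo-distance at most $2^{-j}$. Every point of $\Omega$ is the limit of a subsequence of the latter points. By continuity the pseudo-distance vanishes identically. If $t=4$, then $\Omega$ contains all the curves $\ell_s(Q_j)$, whose union is dense.

It remains to exclude lines when $t=3$. Suppose that $\Phi\circ f$ is an $\HH$-line. After a translation we may assume $f'(0)\neq0$. The discs $\varphi_R(\zeta)=\Phi(f(R\zeta))$ depend continuously on $R>0$, and \eqref{bound} gives
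\[
\varphi_R\in\bigcup_{i\in J,\ i>k}\NN_i\qquad\text{whenever}\quad R\,|f'(0)|_g\geq c_k .
\]
Take $k=0$. The $\NN_i$ are open and disjoint, so by connectedness there is a single $i$ with $\varphi_R\in\NN_i$ for all large $R$. Taking $k=i$ gives a contradiction.

Finally, isomorphisms preserve the flag, the types and the existence of $\WW$-lines. This proves the last assertion of the theorem.\qed

\subsection{Proof of theorem \ref{universal}}
Let $K_0$ be a compact $\OO(X)$-convex set containing the given compact set. Take $\varepsilon_0$ as small as desired and $c_0$ as in proposition \ref{master}. Choose $p\notin K_0$, and in case (2) also $p\notin A$. Let $U_0,U_1,\ldots$ be those members of a countable base of $\PP(TX)$ which meet $\PP(T_pX)$. If $\HH$ is a proper distribution, then $\PP(\HH)$ is closed and does not contain $\PP(T_pX)$. Hence $\PP(\HH)$ misses $U_k$ for some $k=k(\HH)$.

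For (1), take all $A_k$ empty and let $\ZZ_k$ consist of all discs without a tangent line in $U_k$. Let $\Phi$ be given by proposition \ref{master}. Every $\HH$-horizontal disc belongs to $\ZZ_k$ for $k=k(\HH)$. By \eqref{bound}, $\Phi^*\HH$ is $c_k^{-2}g$-hyperbolic.

For (2), fix any Hermitian metric $g$. By (1) we may assume $A\neq\emptyset$. Take $A_k=A$, with compact sets $M_k$ exhausting $A$. Let $\ZZ_k$ consist of the discs $\varphi$ which have no tangent line in $U_k$ and satisfy
\[
\dist(\varphi(0),A)\,|\varphi'(0)|_g\geq1 .
\]
Proposition \ref{master} gives $\Phi$ with $A\subset\Phi(X)$. Suppose that $\Phi\circ f$ is an $\HH$-line not contained in $A$. We may assume that $\Phi(f(0))\notin A$ and $f'(0)\neq0$. For all large $R$ the disc $\zeta\mapsto\Phi(f(R\zeta))$ belongs to $\ZZ_k$ with $k=k(\HH)$. Then \eqref{bound} gives $R\,|f'(0)|_g<c_k$ for all large $R$, which is impossible.\qed

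\section{Prescribed lines and infinite families}

\subsection{Proof of theorem \ref{loci}}
If $Z$ is complete pluripolar, then so is $A=\CC\times Z$. Theorem \ref{universal}(2) gives a domain $\Omega\supset A$, biholomorphic to $\CC^4$, all of whose $\EE_{st}$-lines lie in $A$. Since $A$ is a union of characteristic leaves, the $\WW_{st}$-lines of $\Omega$ fill exactly $A$. In particular $\Omega\neq\CC^4$.

For the converse we use the following result.

\begin{Thm}[Col\c{t}oiu, \cite{coltoiu}]\label{col}
Let $Z$ be a closed subset of a connected Stein manifold. Suppose that each point of $Z$ has a connected open neighbourhood $G$ carrying a plurisubharmonic function $u\not\equiv-\infty$ with $Z\cap G=\{u=-\infty\}$. Then $Z$ is complete pluripolar.
\end{Thm}

Let $\Omega$ be a Fatou-Bieberbach domain whose $\WW_{st}$-lines fill $\CC\times Z$. The open set $G=\{q\in\CC^3:(0,q)\in\Omega\}$ contains $Z$. For $q\in G$ let
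\[
r(q)=\sup\{r>0:rD\times\{q\}\subset\Omega\}.
\]
Then $r(q)=\infty$ exactly when $q\in Z$. Since $\Omega$ is Stein, it is pseudoconvex. By Hartogs' theorem, $u=-\log r$ is plurisubharmonic or identically $-\infty$ on each component of $G$.

If $u\equiv-\infty$ on a component $G_0$, then $\overline{G_0}\subset Z\subset G$. So $G_0$ is both open and closed in $\CC^3$, which contradicts $Z\neq\CC^3$. Theorem \ref{col} now shows that $Z$ is complete pluripolar.\qed

\subsection{Proof of theorem \ref{moduli}}
Embed $\Sigma$ as a closed complex curve in $\CC^3_{(x,y,z)}$ \cite[theorem 5.3.9]{hormander}. After an affine transformation, $dy-z\,dx$ does not vanish identically on $\Sigma$, so its zeros on $\Sigma$ are isolated. Let $\Phi:\CC^4\to\Omega$ be a biholomorphism onto the domain given by the last part of theorem \ref{loci} for $Z=\Sigma$, and set $\DD_\Sigma=\Phi^*\DD_{st}$.

An $\EE_{st}$-line in $\Omega$ lies in $\CC\times\Sigma$. Its projection to $\Sigma$ annihilates $dy-z\,dx$ and is therefore constant. So all such lines are characteristic, and they fill $\CC\times\Sigma$.

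An isomorphism between $\DD_\Sigma$ and $\DD_{\Sigma'}$ preserves the characteristic foliation and the union of the lines. It thus induces a biholomorphism $\CC\times\Sigma\to\CC\times\Sigma'$ taking the leaves $\CC\times\{q\}$ onto leaves. This descends to a holomorphic bijection $\Sigma\to\Sigma'$.\qed

\end{document}
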